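\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calA}{\mathcal A}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
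\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The virtually abelian dimension of $\SL_n(\Z)$]
{Normalizers of abelian subgroups and the virtually abelian dimension of $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$ and let $G$ be a subgroup of finite index in $\GL_n(\Z)$. For every $k$ we compute the minimal dimension of a classifying space of $G$ for the family of virtually abelian subgroups of rank at most $k$. It equals $\vcd(G)+k$ for $k\leq n-2$. It equals the dimension of the symmetric space $\SL_n(\R)/\SO(n)$ exactly when $k\geq\lfloor n^2/4\rfloor$. For the remaining values of $k$ it is one or two less than the dimension of the symmetric space, and for $n\geq 6$ it is not monotone in $k$.
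\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent Let $G$ be a group and let $\calF$ be a \emph{family} of subgroups, that is, a non-empty set of subgroups stable under conjugation and passage to subgroups. A \emph{model for $E_\calF G$} is a $G$-CW-complex in which the fixed set of a subgroup is contractible if the subgroup lies in $\calF$, and empty otherwise. We write $\gd_\calF(G)$ for the least dimension of a model. Let $\calF_k$ be the family of subgroups that are virtually $\Z^r$ for some $r\leq k$. Thus $\calF_0$ consists of the finite subgroups, and $\calF_1$ is the family of virtually cyclic subgroups that appears in the Farrell--Jones conjecture.

The problem of finding smallest models for $\calF_1$ is discussed by Lafont \cite{Laf08} and by L\"uck--Weiermann \cite{LW12}; see \cite{HL26} for recent progress. For general $k$, upper bounds were obtained by Corob Cook--Moreno--Nucinkis--Pasini for free abelian groups \cite{CCMNP17}, by Prytu\l a for a class of $\mathrm{CAT}(0)$ groups \cite{Pry21}, and by Jim\'enez Rolland--Le\'on \'Alvarez--S\'anchez Salda\~na for mapping class groups \cite{JLS23}. In the last case the bound is $\vcd(G)+k$.

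Less is known for $\SL_n(\Z)$. Put
\[
\nu_n=\frac{n(n-1)}2=\vcd(\SL_n(\Z)),\qquad
\xi_n=\nu_n+n-1=\dim \SL_n(\R)/\SO(n).
\]
The well-rounded retract \cite{Ash84} gives $\gd_{\calF_0}(\GL_n(\Z))=\nu_n$. Degrijse--K\"ohl--Petrosyan \cite{DKP15} proved that $\gd_{\calF_1}$ is finite for discrete subgroups of $\GL_n(\R)$, and they built a four-dimensional model for $\SL_3(\Z)$. The results of \cite{Pry21} do not apply, because unipotent matrices act on the symmetric space as parabolic isometries. To our knowledge the exact value has not appeared in the literature for any $n\geq3$ and $k\geq 2$. We determine it in all cases.

\begin{theorem}\label{thm:main}
Let $n\geq 3$, let $k\geq 0$, and let $G$ be a subgroup of finite index in $\GL_n(\Z)$. Then
\[
\gd_{\calF_k}(G)=\frac{n(n-1)}2+e(n,k),
\]
where $e(n,k)$ is given as follows.
\begin{enumerate}[(a)]
\item If $k\leq n-2$, then $e(n,k)=k$.
\item If $n-2<k<\lfloor n^2/4\rfloor$, let $j$ be the least positive integer with $j(n-j)>k$. Then $e(n,k)=n-2$ if $k\geq j(n-j-1)$, and $e(n,k)=n-3$ otherwise.
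\item If $k\geq\lfloor n^2/4\rfloor$, then $e(n,k)=n-1$.
\end{enumerate}
\end{theorem}

The abelian subgroups of $\GL_n(\Z)$ are finitely generated of bounded rank, so part (c) has the following consequence.

\begin{corollary}
For $n\geq3$, the geometric dimension of $\SL_n(\Z)$ for the family of all virtually abelian subgroups is $n(n+1)/2-1$.
\end{corollary}

\begin{remark}
The first values of $e(n,k)$ are
\[
\begin{array}{c|ccccccccccccc}
n\backslash k&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
3&0&1&2&2&2&2&2&2&2&2&2&2&2\\
4&0&1&2&2&3&3&3&3&3&3&3&3&3\\
5&0&1&2&3&3&3&4&4&4&4&4&4&4\\
6&0&1&2&3&4&3&4&4&4&5&5&5&5\\
7&0&1&2&3&4&5&4&4&5&5&5&5&6
\end{array}
\]
The bound $\vcd(G)+k$ always holds, but for $n\geq4$ it is attained only when $k\leq n-2$, although $G$ contains free abelian groups of rank $\lfloor n^2/4\rfloor$. For $n\geq 6$ the dimension drops when $k$ passes from $n-2$ to $n-1$.
\end{remark}

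The proof begins with a reduction to the Weyl groups $N_G(B)/B$ of abelian subgroups $B$. This is an algebraic form of the L\"uck--Weiermann push-out \cite{LW12}, iterated over the rank as in \cite{CCMNP17,Pry21}. As in \cite{JLS23}, we combine it with the realization of commensurators as normalizers. This already gives the bound $\nu_n+k$.

To improve on that bound we must show that most of the high-dimensional cells produced by the iteration cancel. Each pair $B<A$ of abelian subgroups contributes the Steinberg module of $(A/B)\otimes\Q$, acted on by the common normalizer. Poset arguments in the style of Quillen \cite{Qui78} and Bouc \cite{Bou84} show that only flags with reductive stabilizer matter. The main technical result, Proposition~\ref{prop:linear}, is a dimension inequality for these stabilizers. It implies that, for $n\geq5$, a pair contributes in degrees above $\xi_n-2$ only if $B$ is trivial and $A$ is a full rectangular block of unipotent matrices. The contribution of such blocks can be computed exactly.

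\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and recalls facts about subgroups of $\GL_n(\Z)$. Section~\ref{sec:resolutions} bounds $\gd_{\calF_k}$ from both sides in terms of posets of abelian subgroups. Section~\ref{sec:normalizers} studies normalizers and estimates the contribution of each pair $B<A$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:dimension}.

\section{Preliminaries on general linear groups}\label{sec:prelim}

Throughout, $n\geq3$, $V=\Q^n$ and $\Gamma=\GL_n(\Z)$. We fix a normal subgroup $\Gamma_0$ of finite index in $\Gamma$ whose elements are congruent to the identity modulo $3$. Every subgroup of finite index in $\Gamma$ contains such a subgroup. Geometric dimension is monotone under inclusion of groups, so it suffices to prove the upper bound of Theorem~\ref{thm:main} for $\Gamma$ and the lower bound for $\Gamma_0$.

\subsection{Isolated abelian subgroups}
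We write $\overline S$ for the Zariski closure of a subgroup $S\leq\Gamma$. The group $\Gamma_0$ is \emph{neat}: the eigenvalues of any of its elements generate a torsion-free group. Hence, for $S\leq\Gamma_0$, the $\Q$-group $\overline S$ is connected, and it does not change if we replace $S$ by a subgroup of finite index. It has no non-trivial $\Q$-characters, since these take the values $\pm1$ on $S$.

In particular a virtually abelian subgroup $A$ of $\Gamma_0$ is abelian. Its \emph{isolator}
\[
I(A)=\{g\in\Gamma_0\mid g^m\in A\text{ for some }m\geq1\}
\]
lies in the finitely generated abelian group $\Gamma_0\cap\overline A$, so it is a group containing $A$ with finite index. We call $A$ \emph{isolated} if $I(A)=A$.

Every virtually abelian subgroup $K\leq\Gamma$ is commensurable with exactly one isolated abelian subgroup, namely $I(K\cap\Gamma_0)$. Therefore the commensurator of $K$ in $\Gamma$ is the normalizer of $I(K\cap\Gamma_0)$.

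Let $\calA_k$ be the poset of isolated abelian subgroups of rank at most $k$, including the trivial group. For $B\in\calA_k$ put
\[
\calA_k(B)=\{A\in\calA_k\mid A>B\},\qquad W(B)=N_\Gamma(B)/B .
\]
Taking the $\Q$-span of the logarithms identifies the unipotent isolated abelian subgroups with the $\Q$-subspaces of $\mathfrak{gl}(V)$ that consist of commuting nilpotent matrices. Rank corresponds to dimension. We use this identification freely.

\begin{definition}
Let $0\neq X\subseteq Y\neq V$ be subspaces. The \emph{rectangle} $(X,Y)$ is the subspace $\Hom(V/Y,X)$ of $\mathfrak{gl}(V)$. Its \emph{type} is the pair $(\dim X,\dim V/Y)$.
\end{definition}

\subsection{Non-compact dimension}
For a Lie group $L$ with finitely many components, let $x(L)$ be the dimension of its quotient by a maximal compact subgroup. This number is additive in extensions and does not increase on passing to closed subgroups. For a linear algebraic $\Q$-group $\bG$ put $x(\bG)=x(\bG(\R))$. Thus $x(\SL_m)=\xi_m$. If $\bG$ is semisimple, then $x(\bG)$ is at most the dimension $\beta(\bG)$ of a Borel subgroup, by the Iwasawa decomposition.

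Suppose that $\bG$ is connected. Let ${}^0\bG$ be the identity component of the common kernel of its $\Q$-characters. It has no non-trivial $\Q$-characters, and $x(\bG)-x({}^0\bG)$ is the rank of the group of $\Q$-characters of $\bG$. If $\bP$ is the smallest member of a chain of $i$ proper parabolic $\Q$-subgroups, that rank is larger for $\bP$ than for $\bG$ by at least $i$. Hence
\begin{equation}\label{eq:parabolic}
x({}^0\bP)\leq x({}^0\bG)-i .
\end{equation}

\subsection{Steinberg modules}
For a $\Q$-vector space $E$, let $\Delta(E)$ be the poset of its proper non-zero subspaces. By the Solomon--Tits theorem its reduced homology is concentrated in degree $\dim E-2$, where it is the free abelian group $\St(E)$. We set $\St(E)=\Z$ if $\dim E\leq1$.

By Borel--Serre \cite{BS73}, torsion-free arithmetic subgroups of $\SL(E)$ are duality groups of dimension $\nu_{\dim E}$ with dualizing module $\St(E)$. Extensions of duality groups are duality groups; the dimensions add and the dualizing modules are tensored \cite{BE73}.

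\begin{lemma}\label{lem:duality}
Let $\Lambda$ be a duality group of dimension $m$ with dualizing module $D\otimes D'$, where $D$ is free as an abelian group. Then the $\Z\Lambda$-module $D$ has projective dimension $m$.
\end{lemma}

\begin{proof}
The projective dimension is at most $m$ because $D$ is $\Z$-free. It is at least $m$ because $\operatorname{Tor}^{\Z\Lambda}_m(D,D')=H_m(\Lambda;D\otimes D')\cong H^0(\Lambda;\Z)\neq0$.
\end{proof}

\section{Resolutions for classifying spaces}\label{sec:resolutions}

A \emph{Bredon module} for a family $\calF$ is a contravariant functor from the category of orbits with isotropy in $\calF$ to abelian groups. The projective dimension of the constant functor $\Z$ is denoted $\cd_\calF$. By \cite{LM00},
\begin{equation}\label{eq:LM}
\cd_\calF\leq\gd_\calF\leq\max\{3,\cd_\calF\}.
\end{equation}

Let $W$ be a group and let $C$ be a non-negatively graded complex of Bredon modules for the finite subgroups of $W$. We write $\pd_WC$ for the least $m$ such that $C$ is quasi-isomorphic to a complex of projectives concentrated in degrees $0,\dots,m$. If $W$ is torsion-free, this is the usual projective dimension of a complex of $\Z W$-modules. It does not increase under restriction to a subgroup or induction to a larger group. For an exact sequence $0\to C'\to C\to C''\to0$ we have
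\begin{equation}\label{eq:ses}
\begin{gathered}
\pd C\leq\max\{\pd C',\pd C''\},\qquad
\pd C''\leq\max\{\pd C,\pd C'+1\},\\
\pd C'\leq\max\{\pd C,\pd C''-1\}.
\end{gathered}
\end{equation}

For a $W$-poset $P$ of finite height, let $C(P)$ be the complex whose value at $W/F$ is the augmented chain complex of the fixed poset $P^F$. We grade it so that a chain $c$ with $|c|$ elements has degree $|c|$. In particular the empty chain has degree $0$. For an invariant subposet $P'$ put $C(P,P')=C(P)/C(P')$. Filtering by degree gives
\begin{equation}\label{eq:chains}
\pd_WC(P)\leq\max_c\,\{|c|+\gd_{\calF_0}(W_c)\},
\end{equation}
where $c$ runs over the chains of $P$ and $W_c$ is the stabilizer. The same holds for $C(P,P')$, with $c$ running over the chains not contained in $P'$.

We call a map of $W$-posets an \emph{equivalence} if it is a homotopy equivalence on the fixed posets of all finite subgroups. An equivalence induces a quasi-isomorphism on $C(-)$.

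\begin{proposition}\label{prop:upper}
We have $\cd_{\calF_k}(\Gamma)\leq\max_{B\in\calA_k}\pd_{W(B)}C(\calA_k(B))$.
\end{proposition}

\begin{proof}
For $K\in\calF_k$ consider the poset of those $A\in\calA_k$ that are normalized by $K$ and contain a subgroup of finite index of $K$. It has the least element $I(K\cap\Gamma_0)$. The simplicial chain complexes of these posets therefore form a resolution of the constant functor $\Z$.

Filter this resolution by the rank of the least element of a chain. Each quotient is a direct sum, over conjugacy classes of $B\in\calA_k$, of complexes induced from $N_\Gamma(B)$. Let $p\colon N_\Gamma(B)\to W(B)$ be the projection. The complex attached to $B$ takes at $N_\Gamma(B)/K$ the value of $C(\calA_k(B))$ at $W(B)/p(K)$ if $p(K)$ is finite, and it takes the value $0$ otherwise.

This way of pulling back Bredon modules along $p$ is exact. It sends the free module based at a finite subgroup $F$ to the free module based at $p^{-1}(F)\in\calF_k$. Induction is also exact and preserves projectives. The bound follows.
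\end{proof}

\begin{proposition}\label{prop:lower}
Let $B\in\calA_k$, let $\Lambda\leq N_{\Gamma_0}(B)/B$, and let $P\subseteq\calA_k(B)$ be a $\Lambda$-invariant subposet. Suppose that
\[
\pd_\Lambda C(P)=m\qquad\text{and}\qquad\pd_\Lambda C(\calA_k(B),P)\leq m .
\]
Then $\gd_{\calF_k}(\Gamma_0)\geq m$.
\end{proposition}

\begin{proof}
The group $\Lambda$ is torsion-free because $B$ is isolated. By \eqref{eq:ses} we have $\pd_\Lambda C(\calA_k(B))\geq m$.

Let $\mathcal E$ be a model for $E_{\calF_k}\Gamma_0$ of least dimension. We may take it to be a simplicial complex in which stabilizers fix their simplices pointwise. Let $\mathcal E'\subseteq\mathcal E^B$ consist of the simplices whose stabilizer strictly contains $B$. Such a stabilizer has larger rank than $B$.

Sending a simplex to the isolator of its stabilizer defines an order-reversing $\Lambda$-map from the face poset of $\mathcal E'$ to $\calA_k(B)$. The preimage of $\{A'\geq A\}$ is the directed union of the contractible complexes $\mathcal E^{A''}$, where $B\leq A''\leq A$ and $A''$ has finite index in $A$. By Quillen's fibre lemma \cite{Qui78} the map is a homotopy equivalence.

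As $\mathcal E^B$ is contractible, $C(\calA_k(B))$ is quasi-isomorphic to the chain complex of $(\mathcal E^B,\mathcal E')$. This is a free $\Z\Lambda$-complex of length at most $\dim\mathcal E$. Hence $\dim\mathcal E\geq m$.
\end{proof}

Let $B<A$ be isolated abelian subgroups. Put $E=(A/B)\otimes\Q$ and $N=N_\Gamma(A)\cap N_\Gamma(B)$. The isolated subgroups strictly between $B$ and $A$ form a poset isomorphic to $\Delta(E)$. Define
\[
\tau(B,A)=1+\pd_{N/B}C(\Delta(E)).
\]
Suppose that $P\subseteq\calA_k(B)$ is $W(B)$-invariant and closed downwards. Filtering by the rank of the greatest element of a chain gives
\begin{equation}\label{eq:tau}
\pd_{W(B)}C(\calA_k(B),P)\leq\max\{\tau(B,A)\mid A\in\calA_k(B)-P\}.
\end{equation}

\section{Normalizers of abelian subgroups}\label{sec:normalizers}

The goal of this section is Proposition~\ref{prop:tau}, a bound for $\tau(B,A)$ that does not depend on the rank of $A$.

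\subsection{Non-unipotent subgroups and Weyl groups}
If $n=n'+n''$ with $n',n''\geq1$, then
\begin{equation}\label{eq:split}
\xi_n-\xi_{n'}-\xi_{n''}=n'n''+1\geq n .
\end{equation}

\begin{lemma}\label{lem:fields}
Let $A\leq\Gamma_0$ be abelian and not unipotent. Let $\bS\leq\SL(V)$ be a connected $\Q$-group that normalizes $\overline A$ and has no non-trivial $\Q$-characters. There is a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_t$ with $t\geq1$, invariant under $A$ and $\bS$, with the following properties. Write $n_i=\dim V_i$, and let $A_i$ and $\bS_i$ be the images in $\GL(V_i)$.
\begin{enumerate}[(a)]
\item The group $A_0$ is unipotent. Here $V_0$ may be zero.
\item For $i\geq1$ the number $\xi_{n_i}-x(\bS_i)-\rk A_i$ is non-negative. It is at least $1$ if $n_i\geq3$, and at least $2$ if $n_i\geq5$.
\item We have $x(\bS)\leq\nu_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semisimple parts of the elements of $A$ lie in the maximal torus of $\overline A$, which the connected group $\bS$ centralizes. They generate a $\Q$-algebra that is a product of number fields. Decompose $V$ accordingly. On a factor $\Q$ they act by rational units, hence trivially by neatness. This gives $V_0$ and (a).

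For $i\geq1$, the space $V_i$ has some dimension $m$ over a number field $K$ of degree $f\geq2$. The group $\bS_i$ is $K$-linear and has determinant $1$ over $\Q$. The semisimple parts of the elements of $A_i$ are units of $K$, and the unipotent parts can be made upper triangular over $K$. Hence
\[
x(\bS_i)\leq \frac{fm(m+1)}2-1,\qquad \rk A_i\leq f-1+\frac{fm(m-1)}2 .
\]
The number in (b) is therefore at least $\frac12f(f-2)m^2+\frac12fm-f+1$. For $f=2$ this is $m-1$. For $f\geq3$ it increases strictly with $m$ and equals $\frac12(f-1)(f-2)$ at $m=1$. This proves (b).

If $V=V_1$, then $m\leq n/2$ gives $x(\bS)\leq n^2/4+n/2-1\leq\nu_n$. Otherwise at least two summands are non-zero, and $x(\bS)\leq\sum x(\bS_i)\leq\xi_n-n$ by \eqref{eq:split}. This proves (c).
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $B$ be an isolated abelian subgroup.
\begin{enumerate}[(a)]
\item If $B\leq S\leq N_\Gamma(B)$, then $\gd_{\calF_0}(S/B)\leq x(\overline S)-\rk B$.
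\item We have $\gd_{\calF_0}(W(B))\leq\nu_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The real Jordan decomposition writes $\overline B(\R)$ canonically as the product of a compact group $K$ and a vector group. The group $B$ projects isomorphically onto a lattice in a subspace $L$ of the vector group. Put $\hat B=K\times L$. Then $B$ is cocompact in $\hat B$, and $\hat B$ is normal in $\overline S(\R)$ by Zariski density.

So $S/B$ maps with finite kernel onto a discrete subgroup of $\overline S(\R)/\hat B$. The quotient of this Lie group by a maximal compact subgroup is a model for $E_{\calF_0}(S/B)$; see \cite[Theorem 4.4]{Luc05}. Its dimension is $x(\overline S)-\rk B$.

(b) If $B$ is not unipotent, apply (a) and Lemma~\ref{lem:fields}(c) to the Zariski closure of $N_{\Gamma_0}(B)$.

Let $B$ be unipotent, possibly trivial. Its normalizer preserves the flag of iterated $B$-fixed subspaces of $V$. If the successive quotients have dimensions $m_i$, we get a homomorphism $W(B)\to\prod\GL_{m_i}(\Z)$. Its kernel is finitely generated nilpotent, of Hirsch length $h\leq\nu_n-\sum\nu_{m_i}$. The preimages of finite subgroups have $\gd_{\calF_0}=h$, and the target has $\gd_{\calF_0}=\sum\nu_{m_i}$ by \cite{Ash84}. In this situation $\gd_{\calF_0}(W(B))$ is at most the sum of the two numbers; see \cite[Theorem 5.16 and Example 5.26]{Luc05}.
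\end{proof}

By \eqref{eq:chains} and Lemma~\ref{lem:weyl}(b),
\begin{equation}\label{eq:crude}
\tau(B,A)\leq\nu_n+\rk A .
\end{equation}

\subsection{A dimension inequality}
We write $\len$ for composition length. In the next two lemmas the modules are finite-dimensional representations of a connected reductive group over $\C$. Recall that $\len(X\otimes Y)\leq\dim Y$ whenever $X$ is irreducible.

\begin{lemma}\label{lem:product}
Let $Y\subseteq\Hom(V_2,V_3)$ and $Z\subseteq\Hom(V_1,V_2)$ be non-zero submodules, with $V_2$ irreducible. Then the span $YZ$ of the compositions has dimension at least $\max\{\len Y,\len Z\}$.
\end{lemma}

\begin{proof}
Let $Z'\subseteq Z$ be an irreducible submodule. The images of its elements span $V_2$, so $Y$ embeds in $\Hom(Z',YZ)$. This module has length at most $\dim YZ$. The bound for $\len Z$ follows by transposition.
\end{proof}

\begin{lemma}\label{lem:borel}
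Let $\bL\leq\SL(V_1)\times\SL(V_2)$ be a connected semisimple group acting irreducibly on $V_1$ and on $V_2$. Put $\mu_i=\dim V_i$. If $\Hom(V_2,V_1)$ is reducible, then
\[
\xi_{\mu_1}+\xi_{\mu_2}-\beta(\bL)\geq\min\{\mu_1,\mu_2\}\geq\len\Hom(V_2,V_1).
\]
\end{lemma}

\begin{proof}
Only the first inequality needs proof. A proper connected semisimple irreducible subgroup of $\SL_\mu$ exists only for $\mu\geq3$. It has dimension at most $\mu(\mu+1)/2$ and rank at most $\mu/2$. For simple groups this is read off from the table of smallest representations. Any other such group lies in $\SL_{\mu'}\otimes\SL_{\mu''}$ with $\mu=\mu'\mu''$ and $\mu',\mu''\geq2$, and this group satisfies both bounds. So its Borel subgroups have dimension at most $\mu(\mu+2)/4$. Their codimension in a Borel subgroup of $\SL_\mu$ is then at least $\lceil\mu^2/4\rceil-1\geq\mu-1$.

Since $\Hom(V_2,V_1)$ is reducible, some simple factor of $\bL$ acts non-trivially on both spaces. Assume $\mu_1\leq\mu_2$. If $\bL$ maps onto $\SL(V_2)$, then $\mu_1=\mu_2\geq2$ and $\bL$ is isogenous to $\SL_{\mu_1}$. The left-hand side is then $\xi_{\mu_1}\geq\mu_1$.

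Otherwise the left-hand side is at least $\mu_2-1$, which suffices if $\mu_1<\mu_2$. If $\mu_1=\mu_2$, we may assume by symmetry that neither projection is onto. The left-hand side is then at least $2\mu_1-2\geq\mu_1$.
\end{proof}

In the following statement $n=\dim V$ may be any positive integer.

\begin{proposition}\label{prop:linear}
Let $\bS\leq\SL(V)$ be a connected $\Q$-group without non-trivial $\Q$-characters, and let $\fu$ be the Lie algebra of its unipotent radical. Let $\fb\subsetneq\fa\subseteq\fu$ be $\bS$-invariant $\Q$-subspaces with $[\fa,\fa]=0$ and $[\fu,\fa]\subseteq\fb$. Let $\rho$ be the length over $\Q$ of the $\bS$-module $\fa/\fb$, and put
\[
\varepsilon=\xi_n-x(\bS)-\rho .
\]
Then $\varepsilon\geq0$. Moreover, unless $\fb=0$ and $\fa$ is a rectangle, we have $\varepsilon+\dim\fb\geq1$, and $\varepsilon+\dim\fb\geq2$ if $n\geq5$.
\end{proposition}

\begin{proof}
Let $\bM$ be a Levi $\Q$-subgroup of $\bS$, with derived group $\bL$ and connected centre $\bZ$. Split a composition series of the $\bS$-module $V$ into $\Q$-irreducible $\bM$-modules, which we call \emph{rational blocks}. Splitting these further over $\C$ gives
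\[
V_\C=V_1\oplus\dots\oplus V_s,\qquad\mu_i=\dim V_i,
\]
with each $V_i$ irreducible. Put $H_{ij}=\Hom(V_j,V_i)$ and $\fn=\bigoplus_{i<j}H_{ij}$. Then $\fu_\C\subseteq\fn$. Elements of $\fu_\C$ have no component in $H_{ij}$ if $V_i$ and $V_j$ belong to the same rational block.

\begin{step}
We pass to graded subspaces.
\end{step}

Choose a one-parameter group acting by scalars on each $V_i$, and with distinct weights on the summands of $\fn$. Let $\fb'\subseteq\fa'\subseteq\fu'$ be the spans of the components of highest weight of the elements of $\fb_\C$, $\fa_\C$ and $\fu_\C$. As $\bM$-modules they are isomorphic to $\fb_\C$, $\fa_\C$ and $\fu_\C$. They are the sums of their intersections $\fb'_{ij}$, $\fa'_{ij}$ and $\fu'_{ij}$ with the $H_{ij}$. They satisfy $[\fa',\fa']=0$ and $[\fu',\fa']\subseteq\fb'$. For $i<j$ put
\[
\ell_{ij}=\len(\fa'_{ij}/\fb'_{ij}),\qquad c_{ij}=c_{ji}=\dim(H_{ij}/\fu'_{ij}).
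\]
Call $(i,j)$ a \emph{cell}, with \emph{row} $i$ and \emph{column} $j$, if $\ell_{ij}>0$. No index is both a row and a column. Indeed, if $(i,j)$ and $(j,l)$ were cells, then $[\fa'_{ij},\fa'_{jl}]=\fa'_{ij}\fa'_{jl}$ would be non-zero by Lemma~\ref{lem:product}.

\begin{step}
If $(i,j)$ and $(i',j)$ are distinct cells, then $c_{ii'}\geq\max\{\ell_{ij},\ell_{i'j}\}$. If $(i,j)$ and $(i,j')$ are distinct cells, then $c_{jj'}\geq\max\{\ell_{ij},\ell_{ij'}\}$.
\end{step}

Assume $i<i'$. Let $Y=\fa'_{i'j}$, and let $Z\subseteq\Hom(V_i,V_j)$ be the annihilator of $\fb'_{ij}$ for the trace pairing. Then $\len Y\geq\ell_{i'j}$ and $\len Z\geq\ell_{ij}$. For $u\in\fu'_{ii'}$, $y\in Y$ and $z\in Z$ we have $uy=[u,y]\in\fb'_{ij}$, so $\tr(uyz)=0$. Thus $YZ$ annihilates $\fu'_{ii'}$, and $c_{ii'}\geq\dim YZ$. Now apply Lemma~\ref{lem:product}. The second assertion follows by transposition.

\begin{step}
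We account for the central torus.
\end{step}

Let $\bZ_0$ be the identity component of the kernel of $\bZ$ on $\fa/\fb$. Every $\Q$-representation of $\bM$ has trivial determinant. Hence, if a subtorus of $\bZ$ has $f$ distinct weights on such a representation, these weights span a group of rank at most $f-1$. An irreducible $\Q$-representation with $f$ distinct $\bZ$-weights has length at least $f$ over $\C$. Applying this to the constituents of $\fa/\fb$ gives
\[
\dim(\bZ/\bZ_0)+\rho\leq\sum\ell_{ij}.
\]

We now assign to each unordered pair of indices a number $w_{ij}$ with $0\leq w_{ij}\leq c_{ij}$. It is $0$ unless specified here or in the next step. In a rational block with $f$ distinct $\bZ_0$-weights, choose $f-1$ pairs $\{i,j\}$ such that $V_i$ and $V_j$ have different $\bZ_0$-weights. Put $w_{ij}=1$ for these pairs. This is allowed, since $c_{ij}=\mu_i\mu_j$. As $\bZ_0$ acts faithfully on $V$, the numbers assigned so far add up to at least $\dim\bZ_0$.

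\begin{step}
We prove that $\varepsilon\geq0$.
\end{step}

Repeat the following operation while a cell remains. Select a cell $(i,j)$. For each other remaining cell $(i',j)$ put $w_{ii'}=\ell_{i'j}$. For each other remaining cell $(i,j')$ put $w_{jj'}=\ell_{ij'}$. Then delete row $i$ and column $j$.

These assignments are allowed by Step 2. No pair is used twice, since one of its indices is deleted when it is used. The row and column of a cell have the same $\bZ_0$-weight, so no pair from Step 3 is used.

Let $T$ be the set of selected cells and put $t=|T|$. These cells involve $2t$ distinct indices, so $1\leq t\leq s/2$. We have shown that
\[
\dim\bZ+\rho\leq\sum_{T}\ell_{ij}+\sum_{i<j}w_{ij}.
\]
Also
\[
x(\bS)\leq\dim\fn-\sum_{i<j}c_{ij}+\beta(\bL)+\dim\bZ,\qquad
\xi_n=\dim\fn+\sum_i\xi_{\mu_i}+s-1 .
\]
With $\sigma=\sum_i\xi_{\mu_i}-\beta(\bL)$, these three relations give
\begin{equation}\label{eq:count}
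\varepsilon\geq(s-t-1)+\Bigl(\sigma-\sum_T(\ell_{ij}-1)\Bigr)+\sum_{i<j}(c_{ij}-w_{ij}).
\end{equation}

Let $\bL_{ij}$ be the image of $\bL$ in $\SL(V_i)\times\SL(V_j)$. Then $\sigma\geq\sum_T(\xi_{\mu_i}+\xi_{\mu_j}-\beta(\bL_{ij}))$. By Lemma~\ref{lem:borel}, the middle term of \eqref{eq:count} is at least
\begin{equation}\label{eq:middle}
\sum(\len H_{ij}-\ell_{ij}+1),
\end{equation}
summed over those $(i,j)\in T$ for which $H_{ij}$ is reducible. So all three terms of \eqref{eq:count} are non-negative.

\begin{step}
We examine the case $\varepsilon+\dim\fb\leq1$.
\end{step}

In this case $s-t-1\leq1$. Suppose first that $s-t-1=0$. Then $s=2$ and $\fn=H_{12}$. If $H_{12}$ is irreducible, then $\fb=0$ and $\fa_\C=H_{12}$. If it is reducible, \eqref{eq:middle} forces $\ell_{12}=\len H_{12}$, with the same conclusion. So $\fa$ is a rectangle. Here and below the two subspaces defining the rectangle are rational, since they are the joint image and the joint kernel of $\fa$.

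Suppose now that $s-t-1=1$. Then $\varepsilon=1$, $\fb=0$ and $s\leq4$. It remains to show that $\fa$ is a rectangle when $n\geq5$.

The last two terms of \eqref{eq:count} vanish. By \eqref{eq:middle}, the modules $H_{ij}$ with $(i,j)\in T$ are irreducible. Hence $\sigma=0$, that is, $\bL=\prod\SL(V_i)$. Now every $H_{ij}$ is irreducible, so $w_{ij}\leq1$ and $c_{ij}\in\{0,\mu_i\mu_j\}$. Since $c_{ij}=w_{ij}$, we get $c_{ij}=0$ whenever $\mu_i\mu_j>1$. Thus $\bL$ acts trivially on $\fn/\fu'\cong\fn/\fu_\C$. It follows that $\fu_\C$ contains every $H_{ij}$ with $\mu_i\mu_j>1$.

As $n>s$, there is an index $m$ with $\mu_m>1$. Choose $m\in\{1,s\}$ if possible. Let $y\in\fa_\C$; it commutes with $\fu_\C$ because $\fb=0$. If $h\in H_{im}$ with $i<m$, or $h\in H_{mj}$ with $j>m$, then $yh$ and $hy$ involve disjoint sets of summands of $\fn$. Being equal, both vanish. Hence $y$ kills $V_{<m}=\bigoplus_{i<m}V_i$ and has image in $V_{\leq m}$. It also kills $V_m$ if $m<s$, and it has image in $V_{<m}$ if $m>1$.

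If $m=1$, then $\fa_\C$ is an $\SL(V_1)$-invariant subspace of $\Hom(V_{>1},V_1)$, and so it is a rectangle. The case $m=s$ is dual. Otherwise $\fa_\C\subseteq\Hom(V_{>m},V_{<m})$ and $\mu_1=\mu_s=1$. Since $s\leq4$, one of $V_{<m}$ and $V_{>m}$ is a line. Every non-zero subspace of $\Hom(V_{>m},V_{<m})$ is then a rectangle.
\end{proof}

\subsection{The contribution of a pair}

\begin{proposition}\label{prop:tau}
Let $B<A$ be isolated abelian subgroups. Suppose that $B\neq1$ or that $A$ is not a rectangle. Then $\tau(B,A)\leq\nu_n+n-2$. If $n\geq5$, then $\tau(B,A)\leq\nu_n+n-3$.
\end{proposition}

\begin{proof}
Let $E$ and $N$ be as in the definition of $\tau$, and let $\mathbf N$ be the Zariski closure of $N\cap\Gamma_0$. This connected group centralizes the group $A_s$ of semisimple parts of elements of $A$. The Jordan decomposition embeds $A\otimes\Q$ in $(A_s\otimes\Q)\oplus\mathfrak{gl}(V)$, which is a $\Q$-representation of $\mathbf N$. By Zariski density, $A\otimes\Q$ and $B\otimes\Q$ are subrepresentations. So $\mathbf N$ acts algebraically on $E$. Its image $\bH\leq\GL(E)$ is normalized by $N$.

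For a $\Q$-group $\bG$, let $\calU(\bG)$ be the poset of its non-trivial unipotent $\Q$-subgroups. A \emph{flag} is a possibly empty chain $\varphi$ in $\Delta(E)$. We write $\bH_\varphi$ for the identity component of its stabilizer in $\bH$.

\setcounter{step}{0}
\begin{step}
We have
\[
\tau(B,A)\leq\max_\varphi\,\{1+|\varphi|+\pd_{N_\varphi/B}C(\calU(\bH_\varphi))\},
\]
where $\varphi$ runs over the flags for which $\bH_\varphi$ is reductive.
\end{step}

Let $D$ be the subcomplex of $C(\calU(\bH))\otimes C(\Delta(E))$ spanned by the pairs $(c,\varphi)$ such that every member of the chain $c$ preserves $\varphi$. The pairs with $c$ empty span $C(\Delta(E))$.

Evaluate the quotient $D/C(\Delta(E))$ at a finite subgroup $F\leq N/B$, and filter it by the dimension of the greatest member $U$ of $c$ and then by $|c|$. The pieces are shifts of the augmented chain complexes of the posets of proper non-zero subspaces invariant under both $F$ and $U$. The fixed space $E^U$ is such a subspace, and $X\supseteq X\cap E^U\subseteq E^U$ contracts the poset. Hence $C(\Delta(E))\to D$ is a quasi-isomorphism.

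Now filter $D$ by $|\varphi|$. The pieces are sums of complexes induced from $C(\calU(\bH_\varphi))$, shifted by $|\varphi|$. If the unipotent radical $R$ of $\bH_\varphi$ is non-trivial, then $U\leq UR\geq R$ contracts $\calU(\bH_\varphi)$ equivariantly, so that piece is acyclic.

\begin{step}
If $\bH_\varphi$ is reductive, then $\calU(\bH_\varphi)$ is equivalent to its subposet of unipotent radicals of proper parabolic $\Q$-subgroups.
\end{step}

This is the argument of \cite{Bou84}. Let $U\in\calU(\bH_\varphi)$, and let $R$ be the unipotent radical of its normalizer in $\bH_\varphi$. By the Borel--Tits theorem \cite{BT71}, $R=U$ if and only if $U$ is the unipotent radical of a parabolic subgroup. If $R\neq U$, then
\[
U'\geq N_{U'}(U)\leq N_{U'}(U)R\geq R
\]
contracts the poset $\{U'>U\}$, equivariantly for the stabilizer of $U$. We may therefore delete all such $U$, in order of increasing dimension.

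\begin{step}
Let $\bH_\varphi$ be reductive. Let $\bT$ be the identity component of the stabilizer of $\varphi$ in $\mathbf N$, put $\bS={}^0\bT$, and let $\rho$ be the length over $\Q$ of the $\bS$-module $E$. Then the term of Step 1 indexed by $\varphi$ is at most $x(\bS)+\rho-\rk B$.
\end{step}

Take a chain of $i\geq0$ proper parabolic $\Q$-subgroups of $\bH_\varphi$, and let $S\leq N_\varphi$ be its stabilizer. Let $\bP\leq\bT$ be the preimage of its smallest member, with $\bP=\bT$ if $i=0$. The Zariski closure of $S\cap\Gamma_0$ is connected and has no non-trivial $\Q$-characters, so it lies in ${}^0\bP$. Lemma~\ref{lem:weyl}(a) and \eqref{eq:parabolic} give
\[
i+\gd_{\calF_0}(S/B)\leq x(\bS)-\rk B .
\]
The claim follows from Step 2, \eqref{eq:chains} and the inequality $1+|\varphi|\leq\rho$.

\begin{step}
We have $x(\bS)+\rho-\rk B\leq\xi_n-1$, and $x(\bS)+\rho-\rk B\leq\xi_n-2$ if $n\geq5$.
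\end{step}

The group $\overline A$ is a normal subgroup of $\bS$. The image of $\bS$ is normal in $\bH_\varphi$, hence reductive. So the unipotent radical of $\bS$ acts trivially on $E$. If $A$ is unipotent, the claim is therefore Proposition~\ref{prop:linear}.

Otherwise use the decomposition of Lemma~\ref{lem:fields}. Let $B_0$ be the image of $B$ in $\GL(V_0)$, and let $\rho_0$ be the length of $(A_0/B_0)\otimes\Q$. Then
\[
x(\bS)+\rho\leq\bigl(x(\bS_0)+\rho_0\bigr)+\sum_{i\geq1}\bigl(x(\bS_i)+\rk A_i\bigr).
\]
If $V_0\neq0$, the first bracket is at most $\xi_{n_0}$. This is clear if $\rho_0=0$, and it follows from Proposition~\ref{prop:linear} otherwise. If $V=V_1$, the claim is Lemma~\ref{lem:fields}(b). If at least two summands are non-zero, then Lemma~\ref{lem:fields}(b) and \eqref{eq:split} give $x(\bS)+\rho\leq\xi_n-n$.

Since $\xi_n=\nu_n+n-1$, Steps 1, 3 and 4 prove the proposition.
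\end{proof}

\section{Virtually abelian dimension of general linear groups}\label{sec:dimension}

We now compute the contribution of the rectangles and prove Theorem~\ref{thm:main}. Let $k\geq1$.

If $k\geq\lfloor n^2/4\rfloor$, put $d=n-1$. Otherwise let $j$ be the least positive integer with $j(n-j)>k$, and put
\[
a=\lfloor k/j\rfloor,\qquad d=j-1+a .
\]
In the second case $2j\leq n$ and $(j-1)(n-j+1)\leq k<j(n-j)$, so
\begin{equation}\label{eq:a}
j-1\leq a\leq n-j-1 .
\end{equation}
In cases (a) and (c) of the theorem we have $e(n,k)=d$. In case (b) we have $e(n,k)=\max\{d,n-3\}$. The value $n-3$ occurs in case (b) only if $n\geq6$, since it requires $j\geq2$ and $(j-1)(n-j+1)<j(n-j-1)$, and the latter inequality means $n\geq 3j$.

Let $\calR_k\subseteq\calA_k(1)$ be the poset of rectangles of rank at most $k$. We have $(X,Y)\leq(X',Y')$ if and only if $X\subseteq X'$ and $Y\supseteq Y'$. A chain whose greatest element has type $(p,q)$ has at most $p+q-1$ elements. Every subgroup of $\Gamma$ has $\gd_{\calF_0}\leq\nu_n$, and we use this in \eqref{eq:chains} without further comment.

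\begin{lemma}\label{lem:rectangles}
The following statements hold.
\begin{enumerate}[(a)]
\item We have $\pd_\Gamma C(\calR_k)\leq\nu_n+d$.
\item There are a subgroup $\Lambda\leq\Gamma_0$ and a $\Lambda$-invariant subposet $P\subseteq\calR_k$ with $\pd_\Lambda C(P)=\nu_n+d$ and $\pd_\Lambda C(\calR_k,P)\leq\nu_n+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(X,Y)=X$. Suppose first that $k\geq\lfloor n^2/4\rfloor$, so that $\calR_k$ contains all rectangles. The map $\pi\colon\calR_k\to\Delta(V)$ is an equivalence by the fibre lemma, because the preimage of $\{X\supseteq X_0\}$ is contracted by
\begin{equation}\label{eq:contraction}
(X,Y)\geq(X_0,Y)\leq(X_0,X_0).
\end{equation}
Part (a) follows. For (b), take $\Lambda=\Gamma_0$ and $P=\calR_k$. Then $C(P)$ is quasi-isomorphic to $\St(V)$ in degree $n-1$, and Lemma~\ref{lem:duality} applies.

Now let $k<\lfloor n^2/4\rfloor$. By \eqref{eq:a} there is a rectangle $R=(X_1,Y_1)$ of type $(j,a+1)$. Let $P$ be the poset of rectangles properly contained in $R$. Their ranks are at most $ja$ or $(j-1)(a+1)$, so $P\subseteq\calR_k$.

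The poset $P$ is a product of two posets that have greatest elements, with the greatest element of the product removed. By \cite[Proposition 1.9]{Qui78} it is homeomorphic to the join of $\Delta(X_1)$ and $\Delta(V/Y_1)$. So the homology of $C(P)$ is $\St(X_1)\otimes\St(V/Y_1)$, in degree $d$. A subgroup $\Lambda$ of finite index in $N_{\Gamma_0}(R)$ is a duality group of dimension $\nu_n$ with dualizing module
\[
\St(X_1)\otimes\St(Y_1/X_1)\otimes\St(V/Y_1).
\]
Lemma~\ref{lem:duality} gives $\pd_\Lambda C(P)=\nu_n+d$.

It remains to prove the two upper bounds. Let $\calS_1$ and $\calS_2$ consist of all rectangles of type $(p,q)$ with $p<j$ and with $q<j$, respectively. Both are downward closed subsets of $\calR_k$. Put $\calS=\calS_1\cup\calS_2$.

If a member of $\calR_k-\calS$ has type $(p,q)$, then $(p-j)(q-j)\geq0$ gives $p+q\leq j+k/j$. So a chain of $\calR_k$ not contained in $\calS$ has at most $d$ elements. It therefore suffices to bound $\pd_\Gamma C(\calS)$ and $\pd_\Lambda C(\calS,\calS\cap P)$ by $\nu_n+d$. This is clear if $j=1$, since $\calS$ is then empty.

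Let $j\geq2$. By \eqref{eq:contraction}, $\pi$ is an equivalence from $\calS_1$ to the poset of non-zero subspaces of dimension less than $j$. Likewise $\calS_1\cap P$ is equivalent to the poset of such subspaces of $X_1$, since it is the product of that poset with a poset that has a greatest element. The dual statements hold for $\calS_2$, because $j\leq a+1$. Hence, for $i=1,2$,
\[
\pd_\Gamma C(\calS_i)\leq\nu_n+j-1,\qquad
\pd_\Lambda C(\calS_i,\calS_i\cap P)\leq\nu_n+j .
\]
Chains in $\calS_1\cap\calS_2$ have at most $2j-3$ elements. The absolute and relative Mayer--Vietoris sequences, together with \eqref{eq:ses}, bound both $\pd_\Gamma C(\calS)$ and $\pd_\Lambda C(\calS,\calS\cap P)$ by $\nu_n+2j-2$. Finally $2j-2\leq d$ by \eqref{eq:a}.
\end{proof}

The second source of lower bounds is the Weyl group of a subgroup of rank one.

\begin{lemma}\label{lem:hooks}
If $n\geq5$ and $k\geq n-1$, then $\gd_{\calF_k}(\Gamma_0)\geq\nu_n+n-3$.
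\end{lemma}

\begin{proof}
Let $L$ be a line contained in a hyperplane $H$ of $V$, and let $B$ be the rectangle $(L,H)$. Put $M=H/L$. For $L\subseteq X\subseteq Y\subseteq H$ define the \emph{hook}
\[
[X,Y]=\Hom(V/H,X)+\Hom(V/Y,L).
\]
It is contained in the rectangle $(X,Y)$ and has dimension at most $n-1$, so it belongs to $\calA_k$. It contains $B=[L,H]$. Modulo $B$, it is the sum of $X/L$ and the annihilator of $Y/L$ in $M\oplus M^*$. So an intersection of hooks is a hook.

Let $P$ consist of the members of $\calA_k(B)$ that are contained in a hook. This poset is $W(B)$-invariant and closed downwards. Passing to the smallest hook above a member shows that $P$ is equivalent to the poset of hooks other than $B$.

The latter poset is the union of the upward closed subsets $\{X\neq L\}$ and $\{Y\neq H\}$. As in \eqref{eq:contraction}, the map $[X,Y]\mapsto X/L$ is an equivalence from the first subset to the poset of all non-zero subspaces of $M$, which is contractible. Dually the second subset is contractible. The same map is an equivalence from their intersection to $\Delta(M)$. So the homology of $C(P)$ is $\St(M)$, in degree $n-2$.

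A subgroup $\Lambda$ of finite index in $N_{\Gamma_0}(B)/B$ is an extension of a torsion-free arithmetic subgroup of $\SL(M)$ by $\Z^{2(n-2)}$. It is a duality group of dimension $\nu_{n-2}+2(n-2)=\nu_n-1$, with dualizing module $\St(M)$. Lemma~\ref{lem:duality} gives $\pd_\Lambda C(P)=\nu_n+n-3$.

By \eqref{eq:tau} and Proposition~\ref{prop:tau} we have $\pd_\Lambda C(\calA_k(B),P)\leq\nu_n+n-3$. Now apply Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ is contained in \cite{Ash84,BS73}. Let $k\geq1$ and write $e=e(n,k)$. Let $B<A$ be members of $\calA_k$ such that $B\neq1$ or $A$ is not a rectangle. Then
\begin{equation}\label{eq:final}
\tau(B,A)\leq\nu_n+e .
\end{equation}
In case (a) this is \eqref{eq:crude}. In cases (b) and (c) it is Proposition~\ref{prop:tau}, because $e\geq n-3$ there, with equality only if $n\geq6$.

Let $\calQ_k$ consist of the members of $\calA_k(1)$ that are contained in a member of $\calR_k$. Passing to the smallest rectangle above a member shows that the inclusion $\calR_k\subseteq\calQ_k$ is an equivalence. The poset $\calQ_k$ is closed downwards, and $\calA_k(1)-\calQ_k$ contains no rectangle. By \eqref{eq:tau} and \eqref{eq:final},
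\begin{equation}\label{eq:relative}
\pd_\Gamma C(\calA_k(1),\calR_k)\leq\nu_n+e .
\end{equation}

We first prove the upper bound. Since $d\leq e$, Lemma~\ref{lem:rectangles}(a) and \eqref{eq:relative} give $\pd_\Gamma C(\calA_k(1))\leq\nu_n+e$. For $B\neq1$ apply \eqref{eq:tau} with $P$ empty. Lemma~\ref{lem:weyl}(b) gives $\pd_{W(B)}C(\emptyset)\leq\nu_n$, so \eqref{eq:final} yields $\pd_{W(B)}C(\calA_k(B))\leq\nu_n+e$. As $\nu_n+e\geq3$, Proposition~\ref{prop:upper} and \eqref{eq:LM} show that
\[
\gd_{\calF_k}(\Gamma)\leq\nu_n+e .
\]

For the lower bound, suppose first that $e=d$. Take $\Lambda$ and $P$ from Lemma~\ref{lem:rectangles}(b). By \eqref{eq:relative} they satisfy the hypotheses of Proposition~\ref{prop:lower} with $B=1$ and $m=\nu_n+e$. If $e\neq d$, then $e=n-3$, $k\geq n-1$ and $n\geq6$, so Lemma~\ref{lem:hooks} applies. In both cases
\[
\gd_{\calF_k}(\Gamma_0)\geq\nu_n+e .\qedhere
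\]
\end{proof}

\end{document}
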